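\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{An elementary proof of Porti's theorem on reducible
representations of surface and 2-orbifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Porti determined the local topology of the
$\SL_{n+1}(\R)$-character variety of a compact orientable 2-orbifold at
the points that come from $\mathbb C$-irreducible representations in
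$\SL_n(\R)$. We give a short proof of his theorem, based on Burnside's
theorem and the inverse function theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Section:introduction}

Let $\Gamma$ be the fundamental group of a compact connected 2-orbifold
$\mathcal O^2$. Its variety of characters
$$
X(\mathcal O^2,\SL_n(\R))=\hom(\Gamma,\SL_n(\R))\git\SL_n(\R)
$$
is the space of closed conjugacy classes of representations. Fix
$n\geq2$ and a representation $\rho\colon\Gamma\to\SL_n(\R)$ that is
$\mathbb C$-irreducible, meaning that $0$ and $\mathbb C^n$ are its only
invariant complex subspaces. Adding a trivial summand gives a reducible
representation $\hat\rho=\rho\oplus1$ in $\SL_{n+1}(\R)$. The purpose of
this paper is to give an elementary proof of the main theorem of
\cite{Porti}, which describes the deformations of $\hat\rho$.

\begin{Theorem}[Porti {\cite[Theorem~1.1]{Porti}}]
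\label{Theorem:main}
Suppose that $\mathcal O^2$ is orientable and $\chi(\mathcal O^2)<0$.
Put $d=\dim H^1(\mathcal O^2,\R^n_\rho)$ and
$b=\dim H^1(\mathcal O^2,\R)$. Then the character of $\hat\rho$ has a
neighborhood in $X(\mathcal O^2,\SL_{n+1}(\R))$ homeomorphic to
$$
\R^p\times\R^b\times\Cone(L),
$$
with $L$ given by Table~\ref{Table:link}. Under this homeomorphism,
$\R^p\times\{0\}\times\{0\}$ is a smooth neighborhood of the character
of $\rho$ in $X(\mathcal O^2,\SL_n(\R))$.
\end{Theorem}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|cc|}
\hline
$L$ & $n+1$ even & $n+1$ odd\\ \hline
$\partial\mathcal O^2=\emptyset$ & $\mathrm{UT}(S^{d-1})$ &
$\mathrm{UT}(\mathbb{RP}^{d-1})$\\
$\partial\mathcal O^2\neq\emptyset$ & $S^{d-1}\times S^{d-1}$ &
$(S^{d-1}\times S^{d-1})/\!\sim$\\ \hline
\end{tabular}
\caption{The four possibilities for $L$.}
\label{Table:link}
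\end{table}

In the table, $(x,y)\sim(-x,-y)$ and $\mathrm{UT}$ stands for the unit
tangent bundle. Thus $\mathrm{UT}(S^{d-1})$ is the set of orthonormal
pairs $(x,y)$ in $\R^d$, and
$\mathrm{UT}(\mathbb{RP}^{d-1})=\mathrm{UT}(S^{d-1})/\!\sim$. Cones are
open, $S^{-1}$ is empty, and the cone on the empty set is a point.

\medskip

The proof in \cite{Porti} is the only one we know of. It constructs an
analytic slice at an arbitrary semisimple representation. For closed
orbifolds it then invokes the theorem of Goldman, Goldman--Millson and
Simpson \cite{GoldmanMaryland,GoldmanMillson,Simpson}, according to
which the variety of representations is locally the quadratic cone
defined by the cup product. Finally it computes this product and shows
that it is non-degenerate by Poincar\'e duality. The proof below needs
none of these tools. It rests on three observations.

First, by Burnside's theorem any $n\times n$ matrix is the image under
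$\rho$ of an element of the group algebra. Putting the images of two
such elements in normal form gives an explicit slice, on which all that
is left of conjugation is the action of a subgroup of $\R^*$.

Second, in the closed case the slice is the zero set of a single
function $f(s,x,y)$, which is invariant under
$(s,x,y)\mapsto(s,tx,t^{-1}y)$ and vanishes for $x=y=0$. Such a function
can always be written as $f=x\cdot Y$. If $Y$ may replace $y$ as a
coordinate, then the equation is exactly quadratic.

Third, this change of coordinates can be justified without computing any
second derivative. By homogeneity the map $y\mapsto Y(0,0,y)$ is linear,
and its kernel consists of critical points of $f$. But for $y\neq0$ the
representation $(0,0,y)$ commutes only with scalars, so it is a regular
point.

\medskip

Several ingredients have a history. The block decomposition, the role of
the parity of $n+1$, and the description of the quotient by the equation
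$|x|=|y|$ (Lemma~\ref{Lemma:cone}) are taken from \cite{Porti}.
Lemma~\ref{Lemma:finite} is the classical rigidity of finite groups,
cf.~\cite{Weil}, and Lemma~\ref{Lemma:rank} is a computation of Goldman
\cite{Goldman}, with cone points added. The extension argument in
Lemma~\ref{Lemma:inverse} is a simple instance of orbit convexity,
cf.~\cite{Sjamaar}. The idea of using the group algebra to reduce
conjugation to a torus occurs in the theory of adapted representations
of Bella\"iche and Chenevier \cite[Chapter~1]{BC}, see also
\cite{WangErickson}. We include proofs of all these steps.
Among related local descriptions, Florentino and Lawton \cite{FL} treat
free groups, with complex or compact target, by means of slice theorems.
The closest to our method is that of March\'e and Wolff
\cite[\S4.3]{MW}, who identify a singularity with a circle action by an
equivariant Morse lemma, after computing the quadratic term.

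\paragraph{Organization of the paper}
Section~\ref{Section:prelim} contains four elementary lemmas, two on
actions of $\R^*$ and two on orbifold groups. In
Section~\ref{Section:deformation} we construct the slice and prove
Theorem~\ref{Theorem:main}.

\section{Preliminaries on quotients and orbifold groups}
\label{Section:prelim}

Submanifolds are embedded, and their components may have different
dimensions. The word ``smooth'' can be read as ``real analytic''
throughout.

\subsection{Spaces of closed orbits}

When a group $H$ acts by homeomorphisms on a space $M$, we write
$M\git H$ for the set of closed orbits, topologized as a quotient of
their union. For representations this is the real quotient of Richardson
and Slodowy \cite{RS}, and it is the definition used in \cite{Porti}.
As the projection $M\to M/H$ is open, $M\git H$ is the subspace of
closed points of $M/H$.

\begin{Definition}
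An invariant open set $W\subset M$ is \emph{saturated} if it contains
the closure in $M$ of each of its orbits.
\end{Definition}

For such a set, an orbit is closed in $W$ if and only if it is closed in
$M$. Hence $W\git H$ is an open subset of $M\git H$.

\subsection{Actions of the multiplicative group}

Let $\R^*$ act on a sum of Euclidean spaces $V=V_0\oplus V_+\oplus V_-$
with weights $0$, $1$, $-1$, that is,
$$
t\cdot(s,x,y)=(s,tx,t^{-1}y).
$$
The translates of the box $B_\varepsilon=\{|s|,|x|,|y|<\varepsilon\}$
fill out the \emph{tube}
$$
\R^*\cdot B_\varepsilon=
\{(s,x,y)\mid |s|<\varepsilon,\ |x|\,|y|<\varepsilon^2\}.
$$
So every $\R^*$-invariant neighborhood of $0$ contains a tube. Tubes are
saturated for any subgroup of $\R^*$, since $|s|$ and $|x|\,|y|$ are
continuous invariants. The subgroup that concerns us is
$$
T=\{t^{n+1}\mid t\in\R^*\}=
\begin{cases}
\R_{>0}&\textrm{for }n+1\textrm{ even},\\
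\R^*&\textrm{for }n+1\textrm{ odd}.
\end{cases}
$$
For $V=\R^{p+b}\oplus\R^d\oplus\R^d$, our local model is
$$
Q=\begin{cases}
\{(s,x,y)\in V\mid x\cdot y=0\}&\textrm{if }\partial\mathcal O^2=\emptyset,\\
V&\textrm{if }\partial\mathcal O^2\neq\emptyset.
\end{cases}
$$

\begin{Lemma}
\label{Lemma:cone}
There is a homeomorphism $Q\git T\cong\R^{p+b}\times\Cone(L)$ that sends
$(s,0,0)$ to $(s,0)$, where $L$ is as in Table~\ref{Table:link}.
\end{Lemma}

\begin{proof}
The orbit of $(s,x,y)$ is closed exactly when $x$ and $y$ are both zero
or both nonzero. Send such a point to $(s,tx,t^{-1}y)$, with $t=1$ in
the first case and $t=\sqrt{|y|/|x|}$ in the second. This map is
continuous, because $|tx|=|t^{-1}y|=\sqrt{|x|\,|y|}$. It is a
retraction, hence a quotient map, onto $Q\cap\{|x|=|y|\}$, and its
fibers are the closed orbits of $\R_{>0}$. This gives the first column
of the table. Dividing by $-1\in\R^*$ gives the second.
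\end{proof}

\begin{Lemma}
\label{Lemma:inverse}
Let $\R^*$ act smoothly on a manifold $N$ with a fixed point $o$. Let
$\phi\colon N\to V$ be smooth and equivariant, with $\phi(o)=0$ and
$d_o\phi$ invertible. Then $\phi$ maps an invariant open neighborhood of
$o$ diffeomorphically onto a tube.
\end{Lemma}

\begin{proof}
Let $\psi$ be the local inverse of $\phi$ at $o$, defined on a box $B$.
Fix $t\in\R^*$, and consider those $z$ in the convex set $B\cap t^{-1}B$
for which $t^{-1}\psi(tz)=\psi(z)$. They form a closed subset that
contains $0$. This subset is also open: as $\phi(t^{-1}\psi(tz))=z$, the
equation just says that $t^{-1}\psi(tz)$ lies in the open set $\psi(B)$.
So the equation holds whenever $z,tz\in B$. Therefore
$\psi(tz)=t\psi(z)$ is a well defined extension of $\psi$ to
$\R^*\cdot B$. It is a smooth right inverse of $\phi$ with open image.
\end{proof}

\subsection{Orbifold groups}

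From now on $\mathcal O^2$ is as in Theorem~\ref{Theorem:main}, with
cone points of orders $k_1,\dots,k_q$. The standard presentation reads
$\Gamma=F/\langle\!\langle r\rangle\!\rangle$, where $F$ is the free
product of a free group and of cyclic groups $\langle\gamma_j\rangle$ of
order $k_j$. If $\mathcal O^2$ has boundary, then $r=1$. If it is
closed, the free generators are
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ and
\begin{equation}
\label{eqn:relator}
r=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_q .
\end{equation}
As usual we identify $H^1(\mathcal O^2,\cdot)$ with $H^1(\Gamma,\cdot)$,
cocycles modulo coboundaries. In particular
$H^1(\mathcal O^2,\R)=\hom(\Gamma,\R)$, so in both cases the number of
free generators is $b$. We view a representation of $F$ as a tuple of
matrices, one for each generator.

\begin{Lemma}
\label{Lemma:finite}
The set $\hom(F,\SL_m(\R))$ is a submanifold of the space of tuples.
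Near $\sigma$, it is the product of $\SL_m(\R)^b$ with the conjugacy
classes of the $\sigma(\gamma_j)$.
\end{Lemma}

\begin{proof}
If $C^k=C_0^k=\Id$, then $P=\frac1k\sum_{i=0}^{k-1}C^iC_0^{-i}$
satisfies $CP=PC_0$, and $P\to\Id$ as $C\to C_0$. So the solutions of
$C^k=\Id$ near $C_0$ are the conjugates of $C_0$ by matrices near $\Id$.
They form a submanifold, because an orbit map has constant rank.
\end{proof}

Set $G=\SL_{n+1}(\R)$. Orthogonality in its Lie algebra $\mathfrak g$
refers to the form $\tr(\xi\eta)$, which is non-degenerate and
$\Ad$-invariant.

\begin{Lemma}[cf.~\cite{Goldman}]
\label{Lemma:rank}
Let $\mathcal O^2$ be closed, and define $\mu\colon\hom(F,G)\to G$ by
$\mu(\sigma)=\sigma(r)$. If $\mu(\sigma)=\Id$ and $\xi\in\mathfrak g$ is
orthogonal to the image of $d_\sigma\mu$, then $\xi$ commutes with
$\sigma(F)$.
\end{Lemma}

\begin{proof}
Note that an element of $\mathfrak g$ is orthogonal to
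$(1-\Ad_C)\mathfrak g$ if and only if it commutes with $C$.
We go through the $g+q$ factors $w$ of \eqref{eqn:relator} from left to
right. Assume that $\xi$ commutes with the images of the generators that
precede $w$, and vary only the generators in $w$. The derivative of
$\mu$ is then $\dot\sigma(w)\sigma(w)^{-1}$ conjugated by the image of
the preceding factors. Hence $\xi$ is orthogonal to
$\dot\sigma(w)\sigma(w)^{-1}$.

If $w=\gamma_j$, conjugating $C=\sigma(\gamma_j)$ by $e^{\tau\eta}$,
with $\eta\in\mathfrak g$, gives
$\dot\sigma(w)\sigma(w)^{-1}=(1-\Ad_C)\eta$. So $\xi$ commutes with $C$.

If $w=[\alpha_i,\beta_i]$, write $\sigma(w)=ABA^{-1}B^{-1}$. The
variations $Ae^{\tau\eta}$ and $Be^{\tau\eta}$ give respectively
$$
\Ad_A(1-\Ad_B)\eta\qquad\textrm{and}\qquad\Ad_{AB}(1-\Ad_{A^{-1}})\eta .
$$
By the first, $\xi'=A^{-1}\xi A$ commutes with $B$. By the second,
$B^{-1}\xi'B=\xi'$ commutes with $A$. So $\xi=\xi'$ commutes with both.
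\end{proof}

\section{The deformation space}
\label{Section:deformation}

We construct the slice in Subsection~\ref{Section:slice}, find its
equation in Subsection~\ref{Section:equation}, and count dimensions in
Subsection~\ref{Section:tangent}. The theorem follows in
Subsection~\ref{Section:proof}.

\subsection{An explicit slice}
\label{Section:slice}

Representations of $F$ are extended linearly to the group algebra
$\R[F]$. Burnside's theorem \cite[Chapter~XVII, \S3]{Lang} states that a
group of matrices acting irreducibly on $\mathbb C^n$ spans
$M_n(\mathbb C)$. Since $\rho$ is real, it follows that
$\rho(\R[F])=M_n(\R)$. The elements of $\R[F]$ whose coefficients add up
to zero form a two-sided ideal. Its image is a nonzero ideal of the
simple algebra $M_n(\R)$, hence all of it. So we may fix $a,c\in\R[F]$,
with coefficients adding up to zero, such that
$$
\rho(a)=\diag(n,n-1,\dots,1)\qquad\textrm{and}\qquad
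\rho(c)_{ij}=1\ \textrm{ for all }i,j .
$$
In particular $\hat\rho(a)=\diag(n,\dots,1,0)$.

\begin{Definition}
For $m\in\{n,n+1\}$, let $S_m$ be the set of $\sigma\in\hom(F,\SL_m(\R))$
such that
\begin{enumerate}[(1)]
\item $\sigma(a)$ is diagonal, with strictly decreasing diagonal entries;
\item $\sigma(c)_{i1}=1$ and $\sigma(c)_{1i}\neq0$ for $2\leq i\leq n$.
\end{enumerate}
The \emph{slice} is $R_m=S_m\cap\hom(\Gamma,\SL_m(\R))$.
\end{Definition}

Thus $\rho\in R_n$ and $\hat\rho\in R_{n+1}$. Let $D_m\subset\GL_m(\R)$
be the group of diagonal matrices whose first $n$ diagonal entries are
equal.

\begin{Proposition}
\label{Proposition:slice}
For $m\in\{n,n+1\}$:
\begin{enumerate}[(i)]
\item If $\sigma\in S_m$ and $P\in\GL_m(\R)$, then
$P\sigma P^{-1}\in S_m$ if and only if $P\in D_m$.
\item $S_m$ is a submanifold, and the conjugation map
$\SL_m(\R)\times S_m\to\hom(F,\SL_m(\R))$ is a submersion.
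\item The inclusion of $R_m$ induces a homeomorphism from
$R_m\git(D_m\cap\SL_m(\R))$ onto an open subset of
$X(\mathcal O^2,\SL_m(\R))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Condition (1) is preserved if and only if $P$ is diagonal. Such a
$P$ multiplies $\sigma(c)_{i1}$ by $P_{ii}/P_{11}$ and $\sigma(c)_{1i}$
by its inverse.

(ii) Let $\kappa(\sigma)$ consist of the off-diagonal part of
$\sigma(a)$ and the entries $\sigma(c)_{i1}$, $2\leq i\leq n$. Then
$S_m$ is open in a fiber of $\kappa$. At $\sigma\in S_m$, infinitesimal
conjugation by $\xi\in\mathfrak{sl}_m(\R)$ changes $\sigma(a)_{ij}$ by
$\xi_{ij}(\sigma(a)_{jj}-\sigma(a)_{ii})$. If $\xi$ is diagonal, it
fixes $\sigma(a)$ and changes $\sigma(c)_{i1}$ by $\xi_{ii}-\xi_{11}$.
So $d_\sigma\kappa$ is already onto when restricted to the tangent space
of the orbit. This proves both claims.

(iii) Let $U^\pm$ be the set of conjugates of elements of $S_m$ by
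matrices of determinant $\pm1$. These two sets are open by (ii). By (i)
they are equal if $D_m$ contains a matrix of determinant $-1$, and
disjoint otherwise.

We claim that $U^+$ is saturated. Let $\sigma'$ be in the closure of the
$\SL_m(\R)$-orbit of $\sigma\in S_m$. For every $w\in\R[F]$, the
matrices $\sigma'(w)$ and $\sigma(w)$ have the same characteristic
polynomial. So, after conjugating $\sigma'$ in $\GL_m(\R)$, we have
$\sigma'(a)=\sigma(a)$. By Lagrange interpolation there are polynomials
$e_i$ in $a$ such that $\sigma'(e_i)=\sigma(e_i)$ is the projection to
the $i$-th coordinate axis. Comparing the traces of $e_1ce_ic$, we get
$$
\sigma'(c)_{1i}\,\sigma'(c)_{i1}=\sigma(c)_{1i}\,\sigma(c)_{i1}\neq0,
\qquad 2\leq i\leq n .
$$
A diagonal conjugation now puts $\sigma'$ in $S_m$. Thus the closure of
the orbit lies in $U^+\cup U^-$. Being connected, it lies in $U^+$, as
claimed.

It follows that $U=U^+\cap\hom(\Gamma,\SL_m(\R))$ is saturated in
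$\hom(\Gamma,\SL_m(\R))$. The continuous surjection
$$
R_m/(D_m\cap\SL_m(\R))\to U/\SL_m(\R)
$$
is injective by (i) and open by (ii). So it is a homeomorphism, and we
restrict it to the closed points.
\end{proof}

For $m=n$ the group $D_n$ consists of scalars, so $R_n$ itself is an
open subset of $X(\mathcal O^2,\SL_n(\R))$.

For $m=n+1$ we abbreviate $S=S_{n+1}$ and $R=R_{n+1}$. We let
$t\in\R^*$ act on them through conjugation by $\diag(t,\dots,t,1)$. In
blocks of sizes $n$ and $1$,
\begin{equation}
\label{eqn:action}
t\cdot\begin{pmatrix}A&u\\v&\lambda\end{pmatrix}
=\begin{pmatrix}A&tu\\t^{-1}v&\lambda\end{pmatrix}.
\end{equation}
The fixed points are the block diagonal representations. The element
$\diag(t,\dots,t,t^{-n})$ of $D_{n+1}\cap G$ acts as $t^{n+1}$. Hence
\begin{equation}
\label{eqn:open}
R\git T\ \textrm{ is an open subset of }\ X(\mathcal O^2,G).
\end{equation}

\subsection{Reducing the relation to one equation}
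\label{Section:equation}

If $\mathcal O^2$ has boundary, then $R=S$ is a manifold, and we set
$N=R$. In the closed case we define $N$ as follows. Let
$\zeta=\diag(1,\dots,1,-n)$ and $Z=\exp(\R\zeta)\subset G$. Let $N$ be
the set of points of $S\cap\mu^{-1}(Z)$ at which $\mu|_S$ is transverse
to $Z$. It is an $\R^*$-invariant submanifold, and the formula
$$
\sigma(r)=\exp(f(\sigma)\,\zeta)
$$
defines a smooth invariant function $f\colon N\to\R$.

\begin{Lemma}
\label{Lemma:equation}
If $\mathcal O^2$ is closed, then:
\begin{enumerate}[(i)]
\item $R\subset N$, and so $R=f^{-1}(0)$;
\item $df\neq0$ at every point of $R$ that is not fixed by $\R^*$;
\item $f=0$ at every fixed point in $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\sigma\in R$. Since $\mu$ is constant on the conjugacy class of
$\sigma$, Proposition~\ref{Proposition:slice}(ii) shows that
$d_\sigma\mu$ and $d_\sigma(\mu|_S)$ have the same image
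$I\subset\mathfrak g$. By Lemma~\ref{Lemma:rank}, any $\xi\in I^\perp$
commutes with $\sigma$. Applying
Proposition~\ref{Proposition:slice}(i) to $e^{\tau\xi}$, we get
$I^\perp\subset\R\zeta$. As $\tr(\zeta^2)\neq0$, this gives
$I+\R\zeta=\mathfrak g$, which is (i).

If $\sigma$ is not block diagonal, it does not commute with $\zeta$, so
$I=\mathfrak g$. A vector of $T_\sigma S$ that is mapped to $\zeta$ is
tangent to $N$, and $df$ takes the value $1$ on it. This is (ii).

The last diagonal entry of a block diagonal $\sigma\in N$ is a
homomorphism $\lambda\colon F\to\R^*$. Since $r$ is a product of
commutators and torsion elements, $e^{-nf(\sigma)}=|\lambda(r)|=1$. This
is (iii).
\end{proof}

\subsection{Decomposing the tangent space}
\label{Section:tangent}

Let $E$ be the vector space of tuples of $(n+1)\times(n+1)$ matrices
indexed by the generators of $F$. By \eqref{eqn:action} it is the sum of
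three weight spaces $E_0$, $E_+$ and $E_-$: the diagonal, upper right
and lower left blocks. The subspace $V=T_{\hat\rho}N$ is invariant, so
it splits accordingly as $V_0\oplus V_+\oplus V_-$. Let
$\ell\colon E\to\R^b$ be the linear map that reads off the last diagonal
entry for each of the $b$ free generators.

\begin{Lemma}
\label{Lemma:dimensions}
We have $\dim V_+=\dim V_-=d$ and $\ell(V_0)=\R^b$.
\end{Lemma}

\begin{proof}
For $u\in E_+$, a word $w$ in the generators takes at $\hat\rho+u$ the
value
$\left(\begin{smallmatrix}\rho(w)&u(w)\\0&1\end{smallmatrix}\right)$,
where $u(w)$ is linear in $u$ and $u(ww')=u(w)+\rho(w)u(w')$. On $N$ the
upper right blocks of $\sigma(\gamma_j)^{k_j}$, $\sigma(r)$ and
$\sigma(a)$ vanish. Differentiating, we see that any $u\in V_+$ is a
cocycle $\Gamma\to\R^n_\rho$ whose linear extension satisfies $u(a)=0$.
Conversely, for such a cocycle the line $\hat\rho+\R u$ lies in $R$, so
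$u\in V_+$. Now the coboundary $\gamma\mapsto\rho(\gamma)v-v$ takes the
value $\rho(a)v$ at $a$, and $\rho(a)$ is invertible. So each cohomology
class contains exactly one cocycle with $u(a)=0$, and $\dim V_+=d$.

Next, $V$ is the kernel of an equivariant surjection defined on
$T_{\hat\rho}\hom(F,G)$, namely $d\kappa$, together with $d\mu$ modulo
$\R\zeta$ in the closed case. In the source, the weights $1$ and $-1$
both have multiplicity $nb+\sum_j\rank(\rho(\gamma_j)-\Id)$, by
Lemma~\ref{Lemma:finite}. In the target both have multiplicity $n$, or
$2n$ in the closed case. Hence $\dim V_-=\dim V_+$.

Finally, take $\theta\in\hom(\Gamma,\R)=\R^b$ and consider the path of
representations
$\gamma\mapsto e^{\tau\theta(\gamma)\zeta}\hat\rho(\gamma)$. On its
velocity at $\tau=0$, the map $\ell$ takes the value $-n\theta$. By
Proposition~\ref{Proposition:slice}(ii), for small $\tau$ it can be
conjugated into $R$ by a smooth path starting at $\Id$. This changes the
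velocity by some $[\xi,\hat\rho]$, whose last diagonal entries are zero.
So $\ell(V)=\R^b$, and we conclude because $\ell$ vanishes on $V_\pm$.
\end{proof}

\subsection{Proof of Theorem~\ref{Theorem:main}}
\label{Section:proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Set $p=\dim V_0-b$. By Lemma~\ref{Lemma:dimensions} there is an
equivariant linear map
$$
\pi\colon E\to(\R^p\times\R^b)\oplus\R^d\oplus\R^d
$$
that is an isomorphism on $V$ and has $\ell$ as its $\R^b$-component. By
Lemma~\ref{Lemma:inverse}, $(s,x,y)=\pi(\sigma-\hat\rho)$ are
equivariant coordinates on an invariant neighborhood of $\hat\rho$ in
$N$, and they range over a tube.

Assume that $\mathcal O^2$ is closed. By invariance and
Lemma~\ref{Lemma:equation}(iii),
\begin{equation}
\label{eqn:vanish}
f(s,0,y)=\lim_{t\to\infty}f(s,0,t^{-1}y)=f(s,0,0)=0 .
\end{equation}
Therefore, as in Hadamard's lemma,
$$
f=x\cdot Y,\qquad\textrm{where}\quad
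Y(s,x,y)=\int_0^1(\nabla_xf)(s,\tau x,y)\,d\tau .
$$
Since $f$ is invariant, $Y(s,tx,t^{-1}y)=t^{-1}Y(s,x,y)$. In particular
$$
y\mapsto Y(0,0,y)=(\nabla_xf)(0,0,y)
$$
is a smooth map $\R^d\to\R^d$ that is homogeneous of degree one, hence
linear. It is injective. Indeed, for $y\neq0$ the point $(0,0,y)$ lies
in $R$ and is not fixed, so $df\neq0$ there by
Lemma~\ref{Lemma:equation}(ii), whereas the derivatives of $f$ in $s$
and $y$ vanish there by \eqref{eqn:vanish}. So
Lemma~\ref{Lemma:inverse} applies to $(s,x,y)\mapsto(s,x,Y)$. We take
$Y$ as the new coordinate $y$, and the equation of $R$ becomes
$x\cdot y=0$.

Thus, whether or not $\mathcal O^2$ is closed, our coordinates identify
an $\R^*$-invariant open neighborhood $W$ of $\hat\rho$ in $R$
equivariantly with the intersection of $Q$ and a tube. So $W\git T$ is
an open subset of $Q\git T$. Moreover $W$ contains the intersection $W'$
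of $R$ with a tube of $E$ centered at $\hat\rho$. The set $W'$ is
saturated in $R$, hence also in $W$. By \eqref{eqn:open} and
Lemma~\ref{Lemma:cone}, $W'\git T$ is then an open neighborhood both of
the character of $\hat\rho$ in $X(\mathcal O^2,G)$ and of the origin in
$$
Q\git T\cong\R^p\times\R^b\times\Cone(L).
$$
It contains a product of two open balls and a truncated open cone.
Rescaling each factor radially, this product is homeomorphic to
$\R^p\times\R^b\times\Cone(L)$.

It remains to identify the first factor. The points $(s,0,0)$ of $W$ are
its block diagonal representations $\rho'\oplus\lambda$. They form a
ball, so $\lambda(\gamma_j)\in\{\pm1\}$ is constantly $1$ on them. The
$\R^b$-coordinate lists the values of $\lambda-1$ on the free
generators, so it vanishes exactly when $\lambda$ is trivial. Hence a
ball in $\R^p\times\{0\}\times\{0\}$ parametrizes, by a smooth
embedding, the set of those $\rho'$ for which $\rho'\oplus1\in W$. This
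set is an open neighborhood of $\rho$ in $R_n$, because
$\rho'\oplus1\in R$ if and only if $\rho'\in R_n$ and
$\rho'(a)_{nn}>0$. By Proposition~\ref{Proposition:slice} with $m=n$, it
is a smooth neighborhood of the character of $\rho$ in
$X(\mathcal O^2,\SL_n(\R))$.
\end{proof}

\end{document}
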